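\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newenvironment{definition}[1][Definition.]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\heading}[1]{\medskip\noindent{\bfseries #1}}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rr}{\mathfrak{r}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}

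\begin{document}

\title[The Hilbert property and modular abelian varieties]{On the Hilbert property for Kummer varieties and other quotients of modular abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Corvaja and Zannier predicts that every Kummer variety over a number field acquires the Hilbert property over a finite extension. We prove this up to isogeny, in every dimension, for all products of factors of Jacobians of Shimura curves over a given totally real field. We also prove the analogous result for quotients by any finite abelian group with finite fixed locus. The rational points come from an Euler system of CM points, and no rational curves or fibrations are used. For the abelian variety of a newform with trivial character, we obtain a twisted Kummer variety with the Hilbert property over $\Q$ itself.
\end{abstract}

\maketitle
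\tableofcontents

\section{Introduction}

Let $F$ be a totally real number field, and let $A$ be a nonzero abelian variety over $\Qbar$. We say that $A$ is \emph{modular over $F$} if each of its simple factors is a quotient, over $\Qbar$, of the Jacobian of a quaternionic Shimura curve over $F$. The quaternion algebra and the level may vary with the factor, the multiplicities are arbitrary, and modular curves are allowed when $F=\Q$. Fix a finite group $G$ of automorphisms of $A$. The basic example is $G=\{\pm1\}$, for which $A/G$ is the Kummer variety $\Kum(A)$.

Recall that a variety $X$ over a number field $k$ has the \emph{Hilbert property} if $X(k)$ is not thin. Corvaja and Zannier \cite{CZ} showed that a smooth projective variety with this property is algebraically simply connected, and they conjectured the converse when $X(k)$ is Zariski dense. A smooth model of $\Kum(A)$ is simply connected \cite{Sp}, and its rational points are dense over a large enough number field. Hence $\Kum(A)$ should have the Hilbert property over some number field. The main purpose of this work is to prove this prediction up to isogeny when $A$ is modular. We work under the following conditions.

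\begin{hypothesis}\label{hyp}~
\begin{itemize}
\item[(i)] The abelian variety $A$ is modular over $F$.
\item[(ii)] The group $G$ is abelian.
\item[(iii)] The group of fixed points $A^G$ is finite.
\end{itemize}
\end{hypothesis}

\heading{Remark.} Condition (i) holds with $F=\Q$ for $J_0(N)$ and $J_1(N)$, and for every product of abelian varieties of $\GL_2$-type over $\Q$ (\cite{Ri}, \cite{KW}). If $A_0$ is modular, and $G$ is a finite abelian group acting faithfully on a nonzero lattice $\Lambda$ with $\Lambda^G=0$, then $A_0\otimes\Lambda$ satisfies all three conditions.

\medskip
By an \emph{\'etale $G$-cover} of $A$ we mean a geometrically connected variety $Z$ with an action of $G$ and an equivariant finite \'etale morphism $Z\to A$.

\begin{theorem}[Theorem \ref{criterion}, Corollary \ref{regular}]\label{MAIN}
Assume Hypothesis \ref{hyp}. Then there exist a number field $k$ over which $A$ and $G$ are defined, and an \'etale $G$-cover $Z\to A$ over $k$, such that $Z/G$ has the Hilbert property over $k$. If $G$ is cyclic, then $Z\to A$ can be taken to be an equivariant isogeny of abelian varieties.
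\end{theorem}

\begin{corollary}\label{KUM}
Every abelian variety that is modular over a totally real field is isogenous to an abelian variety $B$ for which $\Kum(B)$ has the Hilbert property over a number field.
\end{corollary}

\heading{Remark on hypotheses.} Condition (iii) is necessary, since otherwise $Z/G$ maps onto a nonzero abelian variety. We impose no condition on root numbers, reduction types or Galois images. On the other hand, we do not control the isogeny in Corollary \ref{KUM}, and so we do not prove the conjecture for every member of the isogeny class. A case in which the isogeny can be removed is given in Theorem \ref{OVERQ}(ii).

\medskip
The proof has two parts. The first is a criterion valid for any abelian variety and any finite group with finite fixed locus (Theorem \ref{criterion}). It says that if infinitely many independent $G$-twists of $A$ each have a rational point generating a dense subgroup, then some $Z/G$ has the Hilbert property over the same field. The difficulty is that these points might all lift to an \'etale cover. We choose them so that the degree of any such cover is bounded, and take $Z$ of maximal degree. The second part supplies the points.

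\begin{theorem}[Corollary \ref{regular}]\label{POINTS}
Let $A$ be modular over $F$, and fix an integer $n\geq2$. There is a number field $k$, over which $A$ and its endomorphisms are defined, with the following property. For every finite abelian group $G$ killed by $n$, there are linearly disjoint Galois extensions $L_1,L_2,\ldots$ of $k$ with group $G$, and points $Q_j\in A(L_j)$, such that the $|G|$ conjugates of $Q_j$ over $k$ are linearly independent over $\End(A)$.
\end{theorem}

To prove this, we build from CM points a norm compatible system over an extension with Galois group $\prod_{i\geq 1}\Z/n\Z$. Congruences then carry linear independence from the bottom of the extension to suitable layers. No $L$-function enters the argument.

Let us indicate how these results relate to earlier work. For Kummer surfaces, the Hilbert property was studied through genus one fibrations by Demeio \cite{De}, and it is known over a finite extension by Gvirtz-Chen and Mezzedimi \cite{GM}. In higher dimension, Gvirtz-Chen and Huang \cite{GH} prove it for Kummer varieties of Jacobians of hyperelliptic curves of odd degree. They use the rational curves that the hyperelliptic curve provides. By Pirola \cite{Pi}, a very general abelian variety of dimension at least three contains no hyperelliptic curve, and we know of no source of such curves on an arbitrary modular abelian variety. Our division of covers into three types is taken from \cite{GH}, as is the use of the theorem of Corvaja, Demeio, Javanpeykar, Lombardo and Zannier \cite{CDJLZ} for the ramified ones. Twists of the quotient map are also used in the recent preprint \cite{GK} on generalized Kummer varieties.

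Theorem \ref{POINTS}, applied to a power of $A$, gives infinitely many twists over one number field in which all simple factors have rank exceeding any prescribed bound. Simultaneous quadratic twists of positive rank were constructed geometrically for pairs of elliptic curves by Kuwata and Wang \cite{KuW}, and for four elliptic curves by Im and Larsen \cite{IL}. Our method is closer to that of Kriz and Nordentoft \cite{KN}, who propagate the nonvanishing of central $L$-values along infinite products of cyclic groups, and who announce analogues for ring class characters. We take three ideas from their work: to use auxiliary primes with invertible Euler factors, to obtain such primes from a twist of coprime order, and to treat the prime divisors of $n$ one at a time.

\heading{Application to newforms over $\Q$.} For a single newform, the points required by our criterion are supplied over $\Q$ by the Gross--Zagier theorem. This gives the following result.

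\begin{theorem}\label{OVERQ}
Let $f$ be a newform of weight two on $\Gamma_0(N)$, and let $A/\Q$ be an abelian variety in the isogeny class attached to $f$.
\begin{itemize}
\item[(i)] There are an abelian variety $B$ isogenous to $A$ over $\Q$, and a $2$-covering $Z$ of $B$, such that the quotient of $Z$ by its natural involution has the Hilbert property over $\Q$.
\item[(ii)] Suppose that $\End_\Q(A)$ is the ring of integers $\OO$ of the Hecke field of $f$. Suppose also that every abelian variety isogenous to $A$ over $\Q$ is isomorphic to $A/A[\mathfrak a]$ for some nonzero ideal $\mathfrak a\subset\OO$. Then $\Kum(A)$ itself has the Hilbert property over a number field.
\end{itemize}
\end{theorem}

\heading{Notations.} Number fields are subfields of $\Qbar$, and $\Gamma_k=\Gal(\Qbar/k)$. Without a subscript, $\End$ and $\Hom$ are taken over $\Qbar$. We write $\Z_{(n)}$ for the ring of rational numbers with denominator prime to $n$. A hat denotes the tensor product with $\widehat{\Z}$. Given a prime $q$ of $F$, we write $\OO_q$ for the ring of integers of $F_q$, with uniformizer $\varpi_q$ and residue field $\kappa_q$.

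\section{Covers and twists}

\heading{Covers.} Fix a number field $k$. A \emph{cover} is a finite surjective morphism of normal, geometrically integral, projective varieties over $k$. Such a variety $X$ has the Hilbert property if and only if the following holds: for any finitely many covers $Y_i\to X$ of degree at least two, the points of $X(k)$ that lift to no $Y_i(k)$ are Zariski dense (see \cite[\S2]{GH}). The property is birationally invariant, and it is preserved under finite extension of $k$ \cite[Proposition 3.2.1]{Se}.

Let us call two covers $X'\to X$ and $Y\to X$ \emph{disjoint} if $\Qbar(X')$ and $\Qbar(Y)$ are linearly disjoint over $\Qbar(X)$. In this case, the \emph{pullback} of $Y$ is the normalization $W$ of $X'$ in the field $k(X')\otimes_{k(X)}k(Y)$. It is a cover of $X'$ of degree $\deg(Y/X)$. It coincides with $X'\times_XY$ over any smooth open subset of $X$ above which $X'$ and $Y$ are \'etale.

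\heading{Nondegenerate points.} A point $P\in A(\Qbar)$ is \emph{nondegenerate} if $\Z P$ is Zariski dense in $A$. By Poincar\'e reducibility, it is equivalent to ask that $aP\neq0$ for all nonzero $a\in\End(A)$. In that case no nonzero homomorphism from $A$ to an abelian variety sends $P$ to a torsion point. Images and preimages of nondegenerate points under isogenies are nondegenerate.

We shall use the following form of Hilbert's theorem for abelian varieties.

\begin{theorem}[Corvaja--Demeio--Javanpeykar--Lombardo--Zannier]\label{cdjlz}
Let $B$ be an abelian variety over $k$, and let $\Omega\subset B(k)$ be a Zariski dense subgroup. Let $W_i\to B$ be finitely many covers, none of them \'etale. Then there is a coset of a finite index subgroup of $\Omega$ none of whose elements lifts to any $W_i(k)$.
\end{theorem}

\begin{proof} See \cite[Theorem 1.3]{CDJLZ}. \end{proof}

\heading{Twists.} Let a finite group $G$ act by $k$-automorphisms on a projective variety $Z$, and let $\rho:\Gamma_k\to G$ be a continuous homomorphism. The twist $Z^\rho$ is the form of $Z$ on whose geometric points $\gamma\in\Gamma_k$ acts by $z\mapsto\rho(\gamma)\gamma z$. Thus
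\[ Z^\rho(k)=\{z\in Z(\Qbar):\rho(\gamma)\gamma z=z\text{ for all }\gamma\in\Gamma_k\}. \]
Equivariant $k$-morphisms induce $k$-morphisms of twists. In particular, $Z^\rho(k)$ maps to $(Z/G)(k)$.

\begin{definition}
An infinite sequence of homomorphisms $\rho_j:\Gamma_k\to G$ is \emph{generic} if, for each finite extension $k'/k$, we have $\rho_j(\Gamma_{k'})=G$ for all large $j$.
\end{definition}

Since $k'$ has only finitely many subfields, a sequence of surjections is generic as soon as the fields that they cut out meet pairwise in $k$.

\section{Control of \'etale covers}

In this section and the next, $A$ is any abelian variety of dimension $d\geq1$ over $k$, and $G\subset\Aut_k(A)$ is any finite group for which $A^G$ is finite. The image of the endomorphism $\sum_{g\in G}g$ is connected and lies in $A^G$. Hence
\begin{align}\label{normzero} \sum_{g\in G}g=0\quad\text{in }\End(A). \end{align}
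A \emph{$G$-isogeny} is an equivariant $k$-isogeny between abelian varieties on which $G$ acts by group automorphisms defined over $k$.

\heading{Minimal points.}

\begin{lemma}\label{finite}
Up to equivariant $k$-isomorphism, only finitely many abelian varieties with an action of $G$ admit a $G$-isogeny to $A$.
\end{lemma}

\begin{proof}
By Faltings \cite{Fa} and Zarhin \cite{Za}, there are finitely many possibilities for the underlying variety $B$. The group $\Aut_k(B)$ is the unit group of an order in a semisimple $\Q$-algebra. It is therefore arithmetic, and has finitely many conjugacy classes of finite subgroups \cite[Theorem 4.3]{PR}. Hence there are finitely many homomorphisms $G\to\Aut_k(B)$ up to conjugation.
\end{proof}

\begin{definition}
A nondegenerate point $P\in A^\rho(k)$ is \emph{minimal} if $\deg\varphi\leq m^{2d}$ for every $G$-isogeny $\varphi:B\to A$ and every integer $m\geq1$ such that $mP\in\varphi(B^\rho(k))$.
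\end{definition}

\begin{proposition}\label{minimal}
If $A^\rho(k)$ contains a nondegenerate point, then there is a $G$-isogeny $A'\to A$ such that $A'^\rho(k)$ contains a minimal point.
\end{proposition}

\begin{proof}
Let $P$ be the given point, and let $L$ be the field cut out by $\rho$. Consider the triples $(B,\varphi,m)$ with $mP\in\varphi(B^\rho(k))$; one such is $(A,1,1)$. Attach to each triple the number
\[ m^{2d}/\deg\varphi=\deg(m\varphi^{-1}). \]
We claim that these numbers have a least element. By Lemma \ref{finite}, we may fix $B$. Let $\mathcal H$ be the group of $\alpha\in\Hom_k(A,B)\otimes\Q$ for which $\alpha(P)$ lies in the image of $B(L)$ in $B(L)\otimes\Q$. The map $\alpha\mapsto\alpha(P)$ is injective because $P$ is nondegenerate. So $\mathcal H$ is finitely generated by the Mordell--Weil theorem, and $e\mathcal H\subset\Hom_k(A,B)$ for some $e\geq1$. Each $m\varphi^{-1}$ belongs to $\mathcal H$, so its degree is a positive element of $e^{-2d}\Z$. This proves the claim.

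Let $(A',\psi,m_0)$ attain the least value, and choose $P'\in A'^\rho(k)$ with $\psi(P')=m_0P$. Then $P'$ is nondegenerate. Suppose that $mP'\in\varphi(B^\rho(k))$ for a $G$-isogeny $\varphi:B\to A'$. Then $(B,\psi\varphi,mm_0)$ is one of our triples, so
\[ \frac{(mm_0)^{2d}}{\deg\psi\,\deg\varphi}\geq\frac{m_0^{2d}}{\deg\psi}. \]
Thus $\deg\varphi\leq m^{2d}$, as required.
\end{proof}

\heading{A bound for the degree.} Let $\pi:Z\to A$ be an \'etale $G$-cover over $k$. By the Serre--Lang theorem \cite[\S18]{Mu}, it becomes an isogeny over $\Qbar$ once we choose a point above the origin. Hence $Z$ is a torsor under the abelian variety $B=\Aut^0(Z)$ over $k$. The group $G$ acts on $B$ by conjugation, so that $g(z+b)=gz+gb$. Moreover, there is a $G$-isogeny $\varphi:B\to A$ such that
\[ \pi(z+b)=\pi(z)+\varphi(b),\qquad\deg\varphi=\deg\pi. \]
Define a $k$-morphism
\begin{align}\label{nu} \nu:Z\longrightarrow B,\qquad\nu(z)=\sum_{g\in G}(z-gz). \end{align}
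It is equivariant, because $\nu(hz)=\sum_g(hz-hgz)=h\nu(z)$ for $h\in G$. By (\ref{normzero}), it satisfies
\begin{align}\label{nurel} \varphi(\nu(z))=|G|\,\pi(z). \end{align}

\begin{proposition}\label{bound}
If a minimal point $P\in A^\rho(k)$ lifts to a point $z\in Z^\rho(k)$, then $\deg\pi\leq|G|^{2d}$, and $\nu(z)$ is a nondegenerate point of $B^\rho(k)$.
\end{proposition}

\begin{proof}
We have $\nu(z)\in B^\rho(k)$ by equivariance, and $\varphi(\nu(z))=|G|P$ by (\ref{nurel}). Both assertions follow.
\end{proof}

\begin{lemma}\label{translate}
Let $W\to Z$ be an \'etale $G$-cover of degree dividing $m$. Let $z\in Z^\rho(k)$ and $b\in B^\rho(k)$. If $z+mb$ lifts to $W^\rho(k)$, then so does $z$.
\end{lemma}

\begin{proof}
As above, $W$ is a torsor under an abelian variety $B'$, and $W\to Z$ induces a $G$-isogeny $\psi:B'\to B$ of degree dividing $m$. Write $m=\psi\psi'$ for a $G$-isogeny $\psi':B\to B'$. If $w\in W^\rho(k)$ lifts $z+mb$, then $w-\psi'(b)$ lifts $z$.
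\end{proof}

\section{A criterion for the Hilbert property}

\begin{theorem}\label{criterion}
Suppose that there is a generic sequence $\rho_j:\Gamma_k\to G$ such that each $A^{\rho_j}(k)$ contains a nondegenerate point. Then there is an \'etale $G$-cover $Z\to A$ over $k$ for which $Z/G$ has the Hilbert property over $k$.
\end{theorem}

\begin{proof}
We first choose $Z$. By Proposition \ref{minimal} and Lemma \ref{finite}, after passing to a subsequence, there is a single $G$-isogeny $A'\to A$ such that each $A'^{\rho_j}(k)$ contains a minimal point $P_j$. An \'etale $G$-cover of $A'$ is also one of $A$, so we may assume that $A'=A$.

Call an \'etale $G$-cover $Z\to A$ \emph{recurrent} if $P_j$ lifts to $Z^{\rho_j}(k)$ for infinitely many $j$. The identity is recurrent, and recurrent covers have bounded degree by Proposition \ref{bound}. Let $Z$ be a recurrent cover of maximal degree, with $B$ and $\nu$ as in (\ref{nu}). Passing again to a subsequence, fix lifts $z_j\in Z^{\rho_j}(k)$ of all the $P_j$. Put $X=Z/G$.

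Let $Y_i\to X$ be finitely many covers of degree at least two, and let $X^0\subset X$ be a nonempty open subset. We must find a point of $X^0(k)$ that lifts to no $Y_i(k)$. Shrink $X^0$ so that it is smooth, the $Y_i$ are \'etale over it, and $G$ acts freely on its preimage $Z^0\subset Z$. There are three types of cover to consider.

\emph{Type I: $Y_i$ is not disjoint from $Z$.} The extension $\Qbar(Z)/\Qbar(X)$ is Galois with group $G$. Hence, over some finite extension $k'/k$, the map $Y_i\to X$ factors through $Z/H$ for a proper subgroup $H\subset G$. Let $z\in Z^{\rho_j}(k)$ lie in $Z^0$, and suppose that its image in $X$ lifts to $Y_i(k)$. Then some orbit $Hgz$, with $g\in G$, is stable under $\Gamma_{k'}$. Now $\gamma(gz)=g\rho_j(\gamma)^{-1}z$, and $z$ has trivial stabilizer in $G$. It follows that $\rho_j(\Gamma_{k'})\subset g^{-1}Hg$. This is impossible for large $j$, since the sequence is generic.

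For each remaining $i$, let $W_i\to Z$ be the pullback of $Y_i$, with $G$ acting through $k(Z)$. Suppose that $z\in Z^{\rho_j}(k)$ lies in $Z^0$ and that its image in $X$ lifts to $y\in Y_i(k)$. Then $(z,y)$ is a point of $W_i^{\rho_j}(k)$ above $z$. So it suffices to find, for one large $j$, a point of $Z^{\rho_j}(k)$ in $Z^0$ that lifts to none of the $W_i^{\rho_j}(k)$.

\emph{Type II: $W_i\to Z$ is \'etale.} Then $W_i$ is an \'etale $G$-cover of $A$ of larger degree than $Z$, and so it is not recurrent. Thus $z_j$ does not lift to $W_i^{\rho_j}(k)$ for large $j$. Let $m$ be the product of the degrees of all the $Y_i$. By Lemma \ref{translate}, no point of $z_j+mB^{\rho_j}(k)$ lifts either.

\emph{Type III: $W_i\to Z$ is not \'etale.} Fix $j$ large enough for all the covers of types I and II. Identify $Z^{\rho_j}$ with the abelian variety $B^{\rho_j}$ by taking $z_j$ as origin. The subgroup $\Omega=\Z\cdot m\nu(z_j)$ of $mB^{\rho_j}(k)$ is Zariski dense by Proposition \ref{bound}. By Theorem \ref{cdjlz}, there is a coset $\Omega'$ of a finite index subgroup of $\Omega$ such that no point of $z_j+\Omega'$ lifts to $W_i^{\rho_j}(k)$ for any $i$ of type III.

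The set $z_j+\Omega'$ is Zariski dense, so it meets $Z^0$. The image in $X$ of any point of the intersection lifts to no $Y_i(k)$.
\end{proof}

\section{The Euler system argument}

We now deduce Theorem \ref{POINTS} from the existence of a norm compatible system of points, which is constructed in the following two sections. Fix an integer $n\geq2$.

\begin{definition}
A \emph{horizontal tower} over $k$ is a family of linearly disjoint cyclic extensions $L_q/k$ of degree $n$, indexed by an infinite set $\mathcal Q$. For a finite subset $S\subset\mathcal Q$, write $L_S$ for the compositum of the $L_q$ with $q\in S$. Thus $L_\emptyset=k$, and $\Delta_S=\Gal(L_S/k)$ is isomorphic to $(\Z/n\Z)^S$. Write $L_\infty$ for the union of the $L_S$. An \emph{Euler system} for an abelian variety $A/k$ in this tower is a family of elements $z_S\in A(L_S)\otimes\Z_{(n)}$ such that
\[ \Tr_{L_{S'}/L_S}(z_{S'})=z_S\qquad\text{whenever }S\subset S'. \]
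For $k\subset L\subset L_S$, we put $z_L=\Tr_{L_S/L}(z_S)$. This does not depend on $S$.
\end{definition}

\begin{theorem}\label{ES}
Let $A$ be modular over $F$. There exist a number field $k$ over which $A$ and its endomorphisms are defined, a horizontal tower over $k$, and an Euler system $(z_S)$ for $A$ in this tower, such that:
\begin{itemize}
\item[(i)] The torsion subgroup of $A(L_\infty)$ is finite.
\item[(ii)] The element $z_\emptyset$ is the image of a nondegenerate point of $A(k)$.
\end{itemize}
\end{theorem}

\begin{proof} See \S\ref{construction} below. \end{proof}

\heading{A congruence in group rings.} Write $\varepsilon$ for the augmentation map of a group ring. The next lemma plays the role that the nonvanishing theorem for horizontal measures plays in \cite{KN}.

\begin{lemma}\label{ramsey}
Let $G$ be a finite abelian $p$-group killed by $n$, and let $c,R\geq1$. There is an integer $m_0$ with the following property. If $\Delta\cong(\Z/n\Z)^m$ with $m\geq m_0$, and $\theta_1,\ldots,\theta_R\in(\Z/p^c\Z)[\Delta]$, then there is a surjection $\rho:\Delta\to G$ such that
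\[ \rho(\theta_a)=\varepsilon(\theta_a)\cdot1\quad\text{in }(\Z/p^c\Z)[G],\qquad a=1,\ldots,R. \]
\end{lemma}

\begin{proof}
The augmentation ideal $I$ of $(\Z/p^c\Z)[G]$ is nilpotent, say $I^e=0$. Let $g_1,\ldots,g_s$ generate $G$, and put $h=p^c\,e!$. Fix a basis $\gamma_1,\ldots,\gamma_m$ of $\Delta$. Expand each $\theta_a$ in the monomials $\prod_i(\gamma_i-1)^{\alpha_i}$ with $0\leq\alpha_i<n$. The constant term is $\varepsilon(\theta_a)$.

For $1\leq t<e$, colour each subset $\{i_1<\cdots<i_t\}$ of $\{1,\ldots,m\}$ by the function
\[ (a,\beta_1,\ldots,\beta_t)\longmapsto\text{the coefficient of }\prod_{l=1}^t(\gamma_{i_l}-1)^{\beta_l}\text{ in }\theta_a, \]
where $1\leq\beta_l<n$. The number of colours is bounded independently of $m$ and of the $\theta_a$. By Ramsey's theorem, if $m$ is large enough, there is a set $T$ of $sh$ indices whose $t$-element subsets all have the same colour, for each $t<e$. Cut $T$ into consecutive blocks $T_1,\ldots,T_s$ of size $h$. Put $\rho(\gamma_i)=g_u$ for $i\in T_u$, and $\rho(\gamma_i)=1$ for $i\notin T$. This defines a surjection.

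A nonconstant monomial is killed by $\rho$ unless it involves fewer than $e$ indices, all of them in $T$. Sort the remaining nonconstant monomials into classes according to the ordered list of nonzero exponents in each block. The monomials of one class have the same coefficient in $\theta_a$, and the same image under $\rho$. Their number is $\prod_u\binom{h}{t_u}$, where $t_u$ is the length of the list in the block $T_u$. For some $u$ we have $1\leq t_u<e$, and then $\binom{h}{t_u}=\frac{h}{t_u}\binom{h-1}{t_u-1}$ is divisible by $p^c$. So each class contributes zero to $\rho(\theta_a)$.
\end{proof}

\heading{The inductive argument.}

\begin{proposition}\label{independent}
Suppose that $A(L_\infty)$ has finite torsion. Let $z^1,\ldots,z^R$ be Euler systems for $A$ such that $z^1_\emptyset,\ldots,z^R_\emptyset$ are linearly independent in $A(k)\otimes\Q$. Let $G$ be a finite abelian group killed by $n$. Then there is an extension $L/k$ in $L_\infty$ with Galois group $G$ such that the $R|G|$ elements
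\[ \gamma z^b_L,\qquad\gamma\in\Gal(L/k),\quad1\leq b\leq R, \]
are linearly independent in $A(L)\otimes\Q$.
\end{proposition}

\begin{proof}
Suppose first that $G$ is a $p$-group, where $p\mid n$. Let $\Lambda_S$ be the image of $A(L_S)\otimes\Z_{(p)}$ in $A(L_S)\otimes\Q$. It is a free $\Z_{(p)}$-module of finite rank. Let $V$ be the $\Q$-span of the $z^b_\emptyset$, and let $t$ be the order of the torsion subgroup of $A(L_\infty)$.

If a nonzero multiple of $x\in A(L_S)$ lies in $A(k)$, then $\gamma x-x$ is torsion for each $\gamma\in\Delta_S$, and so $tx\in A(k)$. Hence $V\cap\Lambda_S\subset t^{-1}\Lambda_\emptyset$. It follows that there is an integer $c\geq 0$, \emph{independent of $S$}, with
\[ p^c(V\cap\Lambda_S)\subset\bigoplus_b\Z_{(p)}z^b_\emptyset. \]
Since $V\cap\Lambda_S$ is a direct summand of $\Lambda_S$, there are linear forms $\lambda_a:\Lambda_S\to\Z_{(p)}$ with $\lambda_a(z^b_\emptyset)=p^c\delta_{ab}$. Put
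\[ \theta_{ab}=\sum_{\gamma\in\Delta_S}\lambda_a(\gamma z^b_S)\,\gamma\in\Z_{(p)}[\Delta_S]. \]
The norm relation gives $\varepsilon(\theta_{ab})=p^c\delta_{ab}$. Take $S$ large enough for Lemma \ref{ramsey} to apply to $R^2$ elements modulo $p^{c+1}$. Let $\rho:\Delta_S\to G$ be the surjection that it gives for the $\theta_{ab}$, and let $L$ be the field cut out by $\rho$. The coefficient of $g$ in $\rho(\theta_{ab})$ is $\lambda_a(gz^b_L)$. Therefore
\[ (\lambda_a\circ h^{-1})(gz^b_L)\equiv p^c\,\delta_{ab}\,\delta_{gh}\pmod{p^{c+1}}\qquad(g,h\in G). \]
The left side defines a square matrix, with rows indexed by $(a,h)$ and columns by $(b,g)$. By the congruence, this matrix is nonsingular. So the $gz^b_L$ are linearly independent.

In general, we use induction on the number of primes dividing $|G|$. Write $G=G'\times G_p$, where $G_p$ is a Sylow subgroup. Let $L'\subset L_{S'}$ be a field given by the result for $G'$. The fields $L'L_q$ with $q\notin S'$ form a horizontal tower over $L'$. For $S$ disjoint from $S'$, identify $\Gal(L'L_S/L_S)$ with $G'$. For each $\gamma\in G'$ and each $b$, the elements $\gamma z^b_{L'L_S}$ form an Euler system in this tower. The initial terms $\gamma z^b_{L'}$ of these systems are linearly independent. The first case now gives an extension $L/L'$ with group $G_p$ such that all the conjugates over $k$ of the $z^b_L$ are linearly independent. Finally, $L/k$ is abelian and the orders of $G'$ and $G_p$ are coprime, so $\Gal(L/k)\cong G$.
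\end{proof}

\begin{corollary}\label{regular}
The conclusion of Theorem \ref{POINTS} holds over the field $k$ of Theorem \ref{ES}.
\end{corollary}

\begin{proof}
Let $a_1,\ldots,a_R$ be a $\Z$-basis of $\End(A)$. Since $z_\emptyset$ is nondegenerate, the Euler systems $(a_bz_S)$ satisfy the hypothesis of Proposition \ref{independent}. We obtain a field $L\subset L_S$ with group $G$ for which the elements $a_b\gamma z_L$ are linearly independent. Clearing denominators in $z_L$ gives a point of $A(L)$ whose conjugates are linearly independent over $\End(A)$. Now remove $S$ from $\mathcal Q$ and repeat. The fields obtained in this way are linearly disjoint.
\end{proof}

\section{CM points on Shimura curves}\label{CM}

We collect here the facts about CM points that the construction requires. They are standard; see \cite{Ca}, \cite[\S3]{CV} and \cite{Ne} for background.

\heading{Shimura curves.} Let $D$ be a quaternion algebra over $F$ that is split at exactly one real place. Let $U\subset\widehat D^\times$ be a compact open subgroup. Write $M_U$ for the canonical model over $F$ of
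\[ D^\times\backslash(\mathbf C-\mathbf R)\times\widehat D^\times/U, \]
with cusps added if $D=\mathrm M_2(\Q)$. Its Jacobian $J_U$ is an abelian variety over $F$. Over $\Qbar$, it is the product of the Jacobians of the components of $M_U$.

For all but finitely many primes $q$ of $F$, there is a Hecke correspondence $T_q$ on $M_U$ over $F$ satisfying the Eichler--Shimura relation \cite[\S10.3]{Ca}. We need this relation only when $q\nmid n$ and the central element $\varpi_q$ acts trivially on $M_U$. It then reads
\begin{align}\label{ESrel} T_q=\Frob_q+|\kappa_q|\Frob_q^{-1}\quad\text{on }J_U[n]. \end{align}

\heading{CM points.} Let $K$ be a totally imaginary quadratic extension of $F$, embedded in $D$, such that
\begin{align}\label{units} \OO_K^\times=\OO_F^\times. \end{align}
Let $w_0\in\mathbf C-\mathbf R$ be a fixed point of $K^\times$. For $g\in\widehat D^\times$, write $[g]$ for the class of $(w_0,g)$. We call these classes the \emph{CM points}. Every geometric component of $M_U$ contains one, and the component of $[g]$ depends only on the reduced norm of $g$. We have $[g]=[g']$ if and only if $g'\in K^\times gU$.

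Let $\rec:\widehat K^\times\to\Gal(K^{\mathrm{ab}}/K)$ be the Artin map. With the appropriate normalization of $\rec$ and choice of $w_0$, Shimura's reciprocity law states that CM points are defined over $K^{\mathrm{ab}}$, and that
\[ \rec(a)[g]=[ag]\qquad(a\in\widehat K^\times). \]
Thus the field $K(g)$ generated over $K$ by $[g]$ is the class field of $K^\times W_g$, where
\[ W_g=\widehat K^\times\cap gUg^{-1}\subset\widehat\OO_K^\times. \]

\heading{Norm relations.} For each prime $q$ of $F$ that splits in $K$, fix an identification $K\otimes_FF_q=F_q\times F_q$. Given a finite set $S$ of such primes, let $\OO_S\subset\OO_K$ be the $\OO_F$-order of conductor $\prod_{q\in S}q$. Let $K[S]$ be the class field of $K^\times\widehat\OO_S^\times$. Note that $K[\emptyset]\subset K(g)$ for all $g$. By (\ref{units}), we have
\begin{align}\label{ringclass} \Gal(K[S]/K[\emptyset])\cong\widehat\OO_K^\times/\widehat\OO_S^\times\cong\prod_{q\in S}\kappa_q^\times. \end{align}
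The factor $\kappa_q^\times$ is the inertia group at either prime of $K$ above $q$. It consists of the elements $\rec(a,1)$ with $a\in\OO_q^\times$.

\begin{definition}
A split prime $q$ is \emph{good} for $(U,g)$ if there is an isomorphism $D_q\cong\mathrm M_2(F_q)$, sending $(a,b)$ to $\operatorname{diag}(a,b)$, under which $U=\GL_2(\OO_q)\times U^q$ and $g_q\in\GL_2(\OO_q)$.
\end{definition}

All but finitely many split primes are good. For a finite set $S$ of good primes, put
\[ h_q=\begin{pmatrix}\varpi_q&1\\0&1\end{pmatrix}\in D_q^\times,\qquad g_S=\Big(\prod_{q\in S}h_q\Big)g. \]

\begin{lemma}\label{norm}
The point $[g_S]$ is defined over $K(g)K[S]$. If $q\notin S$ is also good, then we have the equality of divisors
\[ \sum_{a}\rec(a,1)[g_{S\cup\{q\}}]=\big(T_q-\rec(\varpi_q,1)-\rec(1,\varpi_q)\big)[g_S], \]
where $a\in\OO_q^\times$ runs over representatives of $\kappa_q^\times$.
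\end{lemma}

\begin{proof}
The matrix $h_q^{-1}\operatorname{diag}(a,b)h_q$ is upper triangular, with diagonal $(a,b)$ and remaining entry $(a-b)/\varpi_q$. Hence $W_{g_S}=W_g\cap\widehat\OO_S^\times$. Suppose that $xw=x'w'$, with $x,x'\in K^\times$, $w\in W_g$ and $w'\in\widehat\OO_S^\times$. Then $x'/x$ lies in $\OO_K^\times=\OO_F^\times$, and so $w\in\widehat\OO_S^\times$. Thus $K^\times W_g\cap K^\times\widehat\OO_S^\times=K^\times W_{g_S}$, which proves the first assertion.

The operator $T_q$ is given by the cosets modulo $\GL_2(\OO_q)$ of the matrices
\[ \begin{pmatrix}\varpi_q&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&\varpi_q\end{pmatrix},\qquad\begin{pmatrix}\varpi_q&a\\0&1\end{pmatrix}, \]
with $a$ as in the statement. The last matrix lies in the same coset as $\operatorname{diag}(a,1)h_q$. The second assertion now follows from the reciprocity law.
\end{proof}

\heading{Torsion.} Let $C\subset\widehat F^\times$ be a compact open subgroup contained in $U$. Let $K_\infty\subset K^{\mathrm{ab}}$ be the fixed field of $\rec(C)$. It contains all the fields $K(g)$ and $K[S]$. The following argument is well known (cf.\ \cite[Chapter 3]{Da}).

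\begin{lemma}\label{torsion}
If $k/K$ is a finite extension and $A$ is an abelian variety over $k$, then $A(kK_\infty)$ has finite torsion.
\end{lemma}

\begin{proof}
Let $v$ be a prime of $F$ that is inert in $K$, and above which $A$ has good reduction. The group $\widehat F^\times/F^\times C$ is finite, so $\rec(\varpi_v)$ has finite order on $K_\infty$. Since $\varpi_v$ is a uniformizer of $K_v$, the residue fields of $K_\infty$ above $v$ are finite. The same is then true of $kK_\infty$. Reduction is injective on torsion of order prime to $v$, so this part of the torsion is finite. Now use two primes $v$ of different residue characteristics.
\end{proof}

\section{Construction of the Euler system}\label{construction}

We now prove Theorem \ref{ES}. The idea is to apply $\sigma-1$ to the CM points, where $\sigma$ is a fixed automorphism whose order on each finite layer is prime to $n$. This leaves a group of infinite rank, and it makes the operators in Lemma \ref{norm} invertible for infinitely many $q$.

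\heading{Setup.} Fix an isogeny $A_1\times\cdots\times A_s\to A$, where the $A_i$ are simple and repetitions are allowed. For each $i$, fix a Shimura curve $M_i$ over $F$, with algebra $D_i$, level $U_i$ and Jacobian $J_i$, and a surjection $f_i:J_i\to A_i$ over $\Qbar$. Choose a geometric component $M_i^0$ on whose Jacobian $f_i$ is nonzero. We make the following further choices, in order.

\begin{itemize}
\item[(1)] Choose a totally imaginary quadratic extension $K/F$ in which no finite prime ramified in any $D_i$ splits. Then $K$ embeds in each $D_i$. Only finitely many quadratic extensions of $F$ are generated by a root of unity. We require $K$ to ramify at an odd prime that is unramified in all of them. Then (\ref{units}) holds. Indeed, for $u\in\OO_K^\times$ the quotient $u/\bar u$ is a root of unity, hence $\pm1$. If it were $-1$, then $K=F(u)$ with $u^2\in\OO_F^\times$, and $K/F$ would be unramified at all odd primes.

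\item[(2)] Choose a CM point $[g_i]$ on each $M_i^0$, and a compact open subgroup $C\subset\widehat F^\times$ contained in every $U_i$. Define $K_\infty$ as above. Let $F_C/F$ be the class field with group $\widehat F^\times/F^\times C$.

\item[(3)] Choose a finite Galois extension $k_0/K$ that contains $F_C$ and the $n$-th roots of unity. Take it so large that all of the following are defined over it: the varieties $A$ and $A_i$ with their endomorphisms, the isogeny above, the maps $f_i$, the geometric components of the $M_i$, the points $[g_i]$, and the points of the $J_i[n]$.

\item[(4)] Choose a prime $\rr$ that is good for every $(U_i,g_i)$, of residue characteristic $r\nmid n$. Choose $\tau\in1+\rr\OO_\rr$ of infinite order, so close to $1$ that
\[ \sigma=\rec(\tau,1) \]
is trivial on $k_0\cap K^{\mathrm{ab}}$. Extend $\sigma$ to $k_0K^{\mathrm{ab}}$ by letting it act trivially on $k_0$.
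\end{itemize}

Since $\tau$ lies in a pro-$r$ group, $\sigma$ has $r$-power order on every finite extension of $k_0$ in $k_0K^{\mathrm{ab}}$. It also preserves each geometric component of $M_i$. So for each CM point $x$ on $M_i$, the divisor $(\sigma-1)x$ defines a point of $J_i$.

\heading{The initial point.}

\begin{lemma}\label{rank}
For each $i$, the points $f_i((\sigma-1)x)$, with $x$ a CM point of $M_i^0$, generate a group of infinite rank.
\end{lemma}

\begin{proof}
Suppose that the rank is finite. Then there is a finite extension $k_1/k_0$ in $k_0K_\infty$ such that each of these points has a nonzero multiple in $A_i(k_1)$. Let $t$ be the order of the torsion subgroup of $A_i(k_0K_\infty)$, which is finite by Lemma \ref{torsion}. Consider the nonconstant $k_0$-morphism
\[ \iota:M_i^0\longrightarrow A_i,\qquad\iota(x)=t\,f_i(x-[g_i]). \]
For a CM point $x$, the conjugates of $f_i((\sigma-1)x)$ over $k_1$ differ from it by torsion points. Hence $(\sigma-1)\iota(x)\in A_i(k_1)$.

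Choose $u\geq1$ such that $\sigma^u$ is trivial on $k_1$. The point $Q=(\sigma^u-1)\iota(x)$ also lies in $A_i(k_1)$. Therefore
\[ (\sigma^{uv}-1)\iota(x)=vQ\qquad\text{for all }v\geq1. \]
The left side vanishes for some $v$. So $Q$ is torsion, and the left side vanishes for $v=t$. The fibres of $\iota$ have bounded size. It follows that there is an integer $e\geq1$ such that $\sigma^e$ fixes every CM point of $M_i^0$.

For $b\in F_\rr$, put $u_b=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\in D_{i,\rr}^\times$. This element has reduced norm one, so $[u_bg_i]$ lies on $M_i^0$. Hence $(\tau^e,1)\in K^\times W_{u_bg_i}$. The factor in $K^\times$ is a unit, and so it lies in $\OO_F^\times$ by (\ref{units}). Looking at the component at $\rr$, we find that
\[ u_b^{-1}\operatorname{diag}(\tau^e,1)\,u_b\in\GL_2(\OO_\rr). \]
That is, $b(\tau^e-1)\in\OO_\rr$ for every $b\in F_\rr$. This is a contradiction, since $\tau^e\neq1$.
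\end{proof}

Using Lemma \ref{rank}, choose CM points $x_i=[g_i']$ on $M_i$ one after another, so that the point $P_i=f_i((\sigma-1)x_i)$ has no nonzero multiple in the finitely generated group $\sum_{l<i}\Hom(A_l,A_i)P_l$.

\begin{lemma}\label{initial}
The point $(P_1,\ldots,P_s)$ of $A_1\times\cdots\times A_s$ is nondegenerate.
\end{lemma}

\begin{proof}
Otherwise there is a relation $\sum_l\alpha_l(P_l)=0$, with $\alpha_l\in\Hom(A_l,A)$ not all zero. Let $i$ be the largest index with $\alpha_i\neq0$. Since $A_i$ is simple, there is a homomorphism $\beta:A\to A_i$ for which $\beta\alpha_i$ is a nonzero integer. Applying $\beta$ to the relation contradicts the choice of $P_i$.
\end{proof}

\heading{Admissible primes.} Let $K'\subset K_\infty$ be the compositum of the fields $K(g_i')$, and put $k=k_0K'$. This is a finite Galois extension of $K$.

\begin{definition}
A prime $q\nmid n$ of $F$ is \emph{admissible} if:
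\begin{itemize}
\item[(i)] It is good for every $(U_i,g_i')$, and the Eichler--Shimura relation holds at $q$ for every $M_i$.
\item[(ii)] It is unramified in $k$.
\item[(iii)] For some prime $\mathfrak q$ of $K$ above $q$, the Frobenius class of $\mathfrak q$ in $\Gal(k/K)$, normalized to match $\rec$, contains $\sigma$.
\end{itemize}
\end{definition}

The primes of $K$ of degree one have density one. So the set $\mathcal Q$ of admissible primes is infinite, by the Chebotarev density theorem. Let $q\in\mathcal Q$, and let $\phi_q$ be the image under $\rec$ of the idele that is $\varpi_q$ at $\mathfrak q$ and $1$ elsewhere. Then
\begin{align}\label{frob} \phi_q=\sigma\quad\text{on }K'. \end{align}
Moreover, $K_{\mathfrak q}=F_q$, and $\mathfrak q$ splits completely in $k_0$. This has three consequences. First, $|\kappa_q|\equiv1\pmod n$. Second, $\varpi_q\in F^\times C$. So $\varpi_q$ acts trivially on each $M_i$, and the two elements $\rec(\varpi_q,1)$ and $\rec(1,\varpi_q)$ act on $K_\infty$ as $\phi_q$ and $\phi_q^{-1}$, in some order. Third, $\Frob_q$ is trivial on $J_i[n]$. So $T_q-2$ kills $J_i[n]$ by (\ref{ESrel}), which means that
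\begin{align}\label{hecke} T_q-2\in n\End_F(J_i). \end{align}

For a finite set $S\subset\mathcal Q$, let $K_S$ be the maximal subextension of $K'K[S]/K'$ of exponent dividing $n$. Put $L_S=kK_S$. The group (\ref{ringclass}) is generated by inertia groups at primes that are unramified in $k$. Hence it is identified with both $\Gal(K'K[S]/K')$ and $\Gal(kK[S]/k)$. It follows that
\[ \Gal(L_S/k)\cong\Gal(K_S/K')\cong\prod_{q\in S}\kappa_q^\times/\kappa_q^{\times n}\cong(\Z/n\Z)^S. \]
Thus the fields $L_{\{q\}}$ form a horizontal tower over $k$. It is contained in $kK_\infty$, so Lemma \ref{torsion} gives part (i) of Theorem \ref{ES}.

\heading{Inverting the Euler factors.} Fix $i$, and write $J=J_i$ and $g=g_i'$. The order of $\sigma$ on $K_S$ is a power of $r$, which is a unit in $\Z_{(n)}$. Let $N_S\subset J(K_S)\otimes\Z_{(n)}$ be the kernel of the idempotent that averages over the powers of $\sigma$. This is a finitely generated $\Z_{(n)}$-module. It is stable under $\End_F(J)$ and under the abelian group $\Gal(K_S/K)$, and the trace sends $N_{S'}$ to $N_S$ for $S\subset S'$. For $q\in\mathcal Q$, put
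\[ E_q=T_q-\phi_q-\phi_q^{-1}. \]
These operators commute with one another and with the trace maps.

\begin{lemma}\label{unit}
For every $q\in\mathcal Q$ and every finite $S\subset\mathcal Q$, the operator $E_q$ is an automorphism of $N_S$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the cyclic group generated by $\sigma$ in $\Gal(K_S/K)$. The group ring $\Z_{(n)}[\Sigma]$ acts on $N_S$ through its quotient by the sum of the elements of $\Sigma$. Since $r\nmid n$, the element $\sigma^n$ generates $\Sigma$. So the further quotient by $\sigma^n-1$ is $\Z_{(n)}/|\Sigma|\Z_{(n)}=0$. Thus $\sigma^n-1$ is invertible on $N_S$.

By (\ref{frob}), the element $\phi_q\sigma^{-1}$ lies in $\Gal(K_S/K')$, which is killed by $n$. Hence $\phi_q^n=\sigma^n$ on $K_S$. Since $\phi_q-1$ divides $\phi_q^n-1$, it too is invertible on $N_S$. Now
\[ E_q=(T_q-2)-\phi_q^{-1}(\phi_q-1)^2. \]
By (\ref{hecke}), this is an automorphism of $N_S/nN_S$. As $n$ lies in the Jacobson radical of $\Z_{(n)}$, Nakayama's lemma shows that $E_q$ is surjective on $N_S$. A surjective endomorphism of a finitely generated module is bijective.
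\end{proof}

\begin{proof}[Proof of Theorem \ref{ES}]
It remains to construct the points. By Lemma \ref{norm}, the point $[g_S]$ is defined over $K'K[S]$. The divisor
\[ (\sigma-1)\Tr_{K'K[S]/K_S}[g_S] \]
has degree zero on each component, and it is killed by the sum of the powers of $\sigma$ on $K_S$. So it defines an element $y_S\in N_S$. Let $q\notin S$ be admissible, and put $S'=S\cup\{q\}$. The sum on the left of Lemma \ref{norm} is the trace from $K'K[S']$ to $K'K[S]$. Hence
\[ \Tr_{K_{S'}/K_S}(y_{S'})=E_qy_S. \]
By Lemma \ref{unit}, we may define
\[ z_{i,S}=f_i\Big(\prod_{q\in S}E_q^{-1}\cdot y_S\Big)\in A_i(L_S)\otimes\Z_{(n)}. \]
Since $f_i$ is defined over $k$, these elements form an Euler system for $A_i$, with $z_{i,\emptyset}=P_i$. Let $z_S$ be the image of $(z_{1,S},\ldots,z_{s,S})$ under the isogeny $A_1\times\cdots\times A_s\to A$. Then $(z_S)$ is an Euler system for $A$, and $z_\emptyset$ is nondegenerate by Lemma \ref{initial}.
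\end{proof}

\section{Proofs of the main results}

\heading{Quotients of modular abelian varieties.}

\begin{proof}[Proof of Theorem \ref{MAIN} and Corollary \ref{KUM}]
Apply Theorem \ref{POINTS} with $n=|G|$. Let $\rho_j:\Gamma_k\to G$ be a surjection that cuts out $L_j$. The sequence $(\rho_j)$ is generic. Put
\[ P_j=\sum_{\gamma\in\Gal(L_j/k)}\rho_j(\gamma)(\gamma Q_j). \]
This point lies in $A^{\rho_j}(k)$. Suppose that $aP_j=0$ with $a\in\End(A)$. The independence of the conjugates of $Q_j$ gives $a\rho_j(\gamma)=0$ for all $\gamma$, and so $a=0$. Hence $P_j$ is nondegenerate, and Theorem \ref{criterion} provides the cover $Z$.

Suppose now that $G$ is generated by one element $g$. Let $B$ be the abelian variety under which $Z$ is a torsor. Since $B$ is $G$-isogenous to $A$, the group $B^G$ is finite, and so $1-g$ is an isogeny of $B$. Given $z\in Z(\Qbar)$, choose $b$ with $(1-g)b=gz-z$. Then $z+b$ is fixed by $G$. Over a finite extension of $k$, this point identifies $Z$ equivariantly with $B$. The Hilbert property is preserved under that extension. Corollary \ref{KUM} is the case $G=\{\pm1\}$.
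\end{proof}

\heading{Newforms over $\Q$.}

\begin{proof}[Proof of Theorem \ref{OVERQ}]
By Bump, Friedberg and Hoffstein \cite{BFH}, there are infinitely many quadratic characters $\chi$, of conductor prime to $N$, for which $L(f\otimes\chi,s)$ has a simple zero at $s=1$. For each of them, $A^\chi(\Q)$ is infinite by Gross--Zagier \cite{GZ} and Kolyvagin--Logachev \cite{KL}. Since $A^\chi$ is simple over $\Q$, any rational point of infinite order on it is nondegenerate. Distinct quadratic characters form a generic sequence. So Theorem \ref{criterion} applies with $k=\Q$ and $G=\{\pm1\}$, and it gives a torsor $Z$ under an abelian variety $B$ isogenous to $A$ over $\Q$. The map (\ref{nu}) satisfies $\nu(z+b)=\nu(z)+2b$. It therefore makes $Z$ a $2$-covering of $B$, on which $-1\in G$ acts as the natural involution $z\mapsto z-\nu(z)$. This proves (i).

For (ii), let $k$ be a number field over which this involution has a fixed point. Then $\Kum(B)$ has the Hilbert property over $k$. Let $Y_i\to\Kum(A)$ be finitely many covers over $k$ of degree at least two, and let $m$ be the product of their degrees. By hypothesis, $B\cong A/A[\mathfrak a]$ for some ideal $\mathfrak a$. This quotient depends only on the class of $\mathfrak a$, so we may take $\mathfrak a$ prime to $m$. Then there is an isogeny $B\to A$ of degree prime to $m$. It induces a cover $\Kum(B)\to\Kum(A)$ of the same degree, which is therefore disjoint from each $Y_i$.

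The pullbacks of the $Y_i$ are covers of $\Kum(B)$ of degree at least two. So there is a dense set of $k$-points of $\Kum(B)$ that lift to none of them. Discard those lying outside the open set where the pullbacks agree with the fibre products. The images of the remaining points are dense in $\Kum(A)$, and they lift to no $Y_i(k)$.
\end{proof}

\end{document}
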